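\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Random matrices in cubic potentials]{A short proof of the scaling limit for random matrices in cubic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the eigenvalues of a Hermitian diffusion in the non-confining potential $V_a(x)=x^3/3-ax$, restarted at $+\infty$ whenever they explode. We give a short proof of the theorem of Allez and Dumaz that their empirical measure converges, in large dimension, to the unique solution of a complex Burgers equation. The proof follows the difference of two Stieltjes transforms along the characteristics of their average. One identity gives existence, uniqueness and convergence together, with no tightness argument, and shows that no mass is ever lost at infinity. It also gives the convergence to equilibrium conjectured by Allez and Dumaz. Their description of the stationary density and of its phase transition then holds unconditionally.
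\end{abstract}

\section{Introduction}

Dyson \cite{dyson} observed that the eigenvalues of a Hermitian Brownian motion move like a gas of repelling charges on the line. In large dimension the density of this gas evolves deterministically, and its Stieltjes transform solves a complex Burgers equation. This was proved for the quadratic potential in \cite{rogers} (see also \cite[Section 4.3]{agz}), and in \cite{llx} for confining potentials whose second derivative is bounded below.

The cubic potential $V_a(x)=x^3/3-ax$ is not in this class, and it sends eigenvalues to $-\infty$ in finite time. Allez and Dumaz \cite{ad} studied the process in which each exploding eigenvalue comes back from $+\infty$. The same dynamics governs the spectrum of matrix-valued random Schr\"odinger operators \cite{bv,flo,fl}. The main theorem of \cite{ad} is the large $N$ limit of the empirical measure. Its proof, the only one we know, establishes pre-compactness in a space of measure-valued paths, identifies the limit points, and obtains uniqueness from a second order holomorphic differential equation for the characteristics, which is inverted locally and then iterated in time. The same paper finds a phase transition for the stationary density at $a^*=\frac34\beta^{2/3}$. For $a<a^*$, the existence of this stationary state is derived there from a conjecture on the long time behavior.

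In this paper, we replace the pre-compactness and uniqueness arguments by one computation. The equation is quadratic, so the difference $D$ of two solutions satisfies a linear equation $\partial_tD=\partial_z(bD)$. The flow of $b$ preserves the upper half-plane, and $\Im z\,|D|$ is monotone along it. It follows that two approximate solutions are close, so the empirical Stieltjes transforms form a Cauchy sequence and their limit is the only solution. The rate in this monotonicity is explicit. We use it to prove that the limit has mass one at every time, a point which needs more care than it receives in \cite{ad} (see Remark \ref{rem-mass}), and to prove the conjecture.

The method of characteristics is already the tool for uniqueness in \cite{rogers,agz,ad}. The closest argument to ours is that of Huang and Landon \cite{hl}, who compare the empirical Stieltjes transform with its limit along the characteristics of the limit, and who use the fact that the reversed flow stays in the half-plane; see also \cite{vsw}. They assume that $V''$ is bounded below, and they take the existence of the limit as an input. Linearizing a conservation law around a pair of solutions is a classical device. The sign behind our monotonicity is the infinitesimal Schwarz--Pick lemma, familiar from the theory of holomorphic semigroups \cite{bp}, and contraction properties of holomorphic maps were used for self-consistent equations in \cite{hrs}. Convergence to equilibrium was obtained by other methods for convex potentials in \cite{llx} and for some double wells in \cite{dgm}.

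We recall the model in Section \ref{model} and state the results on its dynamics in Section \ref{dynamics}. The stationary density is computed in Section \ref{equilibrium}, and Section \ref{conclusion} lists some open questions. The proof of the main theorem occupies Subsections \ref{sub-char}--\ref{sub-mass}. It uses Section \ref{model}, the elementary facts of Appendix \ref{stieltjes}, and no lemma of \cite{ad}.

\section{Eigenvalue process in cubic potentials}\label{model}

Fix $a\in\R$ and $\beta\geq1$. The eigenvalues of the matrix process of \cite[Section 3]{ad} solve
\begin{equation}\label{sde}
d\lambda_i=(a-\lambda_i^2)\,dt+\frac{\beta}{2N}\sum_{j\neq i}\frac{dt}{\lambda_i-\lambda_j}+\frac{1}{\sqrt N}\,dB_i\,,\qquad i=1,\dots,N,
\end{equation}
where the $B_i$ are independent real Brownian motions. The values $\beta=1,2,4$ correspond to real, complex and quaternion matrices. At the explosion times $\tau_1<\tau_2<\cdots$, the lowest eigenvalue reaches $-\infty$ and is restarted at $+\infty$, and the labels are shifted cyclically.

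We take this process as given. Its construction is described in \cite{ad} and relies on \cite[Section 5]{bv}. We use only its defining properties:
\begin{itemize}
\item the stopping times $\tau_k$ do not accumulate, and between them the eigenvalues are finite, distinct, and solve \eqref{sde};
\item up to relabeling, the eigenvalues are continuous paths in $\R\cup\{\infty\}$.
\end{itemize}
The processes for different values of $N$ may be coupled in any way.

\section{Dynamics in large dimension}\label{dynamics}

We study the empirical measure
\begin{equation*}
\mu_t^N:=\frac1N\sum_{i=1}^N\delta_{\lambda_i(t)}\,,
\end{equation*}
where the particle at infinity is left out of the sum when $t$ is an explosion time.

\subsection{Limit of the empirical measure}
Let $\HH$ be the open upper half-plane. We write $\mathcal P(\R)$ for the probability measures on $\R$ and $\mathcal M_{\leq1}(\R)$ for the positive measures of mass at most one. Weak convergence on $\mathcal M_{\leq1}(\R)$ is metrized by
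\begin{equation*}
d(\nu,\nu'):=\sup\Big\{\Big|\int f\,d\nu-\int f\,d\nu'\Big|\;:\;|f|\leq1,\ \mathrm{Lip}(f)\leq1\Big\}\,.
\end{equation*}
The following is \cite[Theorem 4.1]{ad}.

\begin{theorem}\label{main}
Let $T>0$ and $a\in\R$. Assume that $\mu_0^N$ converges weakly (almost surely, if it is random) to $\mu\in\mathcal P(\R)$.

There is exactly one family $(\mu_t)_{0\leq t\leq T}$ in $\mathcal M_{\leq1}(\R)$ with $\mu_0=\mu$ whose Stieltjes transform $G(z,t):=\int\frac{\mu_t(d\lambda)}{\lambda-z}$ satisfies, for $z\in\HH$ and $0\leq t\leq T$,
\begin{equation}\label{burgers}
G(z,t)=G(z,0)+\int_0^t\partial_z\Big[\frac\beta4\,G(z,s)^2+(z^2-a)\,G(z,s)+z\Big]\,ds\,.
\end{equation}
This family belongs to $\mathcal C([0,T],\mathcal P(\R))$, and almost surely
\begin{equation}\label{uniform}
\sup_{0\leq t\leq T}d(\mu_t^N,\mu_t)\longrightarrow0\,.
\end{equation}
\end{theorem}

The distance in \eqref{uniform} is that of $\mathcal C([0,T],\mathcal P(\R))$. We spell it out because $t\mapsto\mu^N_t$ is not weakly continuous at explosion times. Assigning any finite position to the exploding particle at those times changes \eqref{uniform} by at most $1/N$.

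The proof is given in Section \ref{proofs}.

\begin{rem}\label{rem-mass}
Letting $z\to\ii\infty$ in \eqref{burgers} shows that $\mu_t(\R)=1$ for almost every $t$. In \cite[Section 9.1]{ad} the conclusion for every $t$ uses the continuity of $t\mapsto\mu_t(\R)$, which does not follow from the vague continuity of $\mu_t$. In fact the repulsion has to be used. For $a=\beta=0$, the family $\mu_t=\delta_{1/(t-1)}$, completed by $\mu_1=0$, has Stieltjes transform $(t-1)/(1-(t-1)z)$ and solves \eqref{burgers}, yet all of its mass is at infinity at time $1$. Subsection \ref{sub-mass} rules this out for $\beta>0$.
\end{rem}

\subsection{Long time behavior}
By a \emph{solution} we mean the Stieltjes transform of a family in $\mathcal M_{\leq1}(\R)$ which satisfies \eqref{burgers}. Solutions forget their initial condition at a uniform rate.

\begin{theorem}\label{long-time}
There is a constant $C=C(a,\beta)$ such that any two solutions $G,\tilde G$ defined for all $t\geq0$ satisfy
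\begin{equation}\label{decay}
\sup_{z\in\HH}\;\Im z\,\big|G(z,t)-\tilde G(z,t)\big|\leq C\,t^{-1/4}\,,\qquad t>0\,.
\end{equation}
\end{theorem}

This is proved in Subsection \ref{sub-long}. Take for $\tilde G$ the stationary solution $G_a$ of the next section. Then $G(\cdot,t)\to G_a$, so $\mu_t$ converges weakly to $\mu_a$ as $t\to\infty$, for every initial law. This proves \cite[Conjecture 4.2]{ad}.

\section{Stationary spectral density}\label{equilibrium}

Set $a^*:=\frac34\beta^{2/3}$. The cubic $4z^3-4az-\beta$ has discriminant $16(64a^3-27\beta^2)$, so its roots are all real exactly when $a\geq a^*$. Let $\zeta$ be its smallest root if $a\geq a^*$, and its root in $\HH$ if $a<a^*$. Define
\begin{equation*}
J:=\zeta-\frac{\beta}{16\,\zeta^2}\,,\qquad P(z):=(z^2-a)^2-\beta\,(z-J)\,.
\end{equation*}
The next statement is \cite[Theorem 5.1]{ad}, where the density was found. Since uniqueness follows from \eqref{decay}, it is enough to check the formula, and no conjecture is needed.

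\begin{theorem}\label{statio}
For every $a\in\R$, there is exactly one $\mu_a\in\mathcal P(\R)$ whose Stieltjes transform $G_a$ is a stationary solution of \eqref{burgers}. It has the density $\rho_a(x)=\frac{2}{\beta\pi}\big|\Im\sqrt{P(x)}\big|$.
\begin{itemize}
\item If $a\geq a^*$, the support is the compact interval $[\gamma_-,\gamma_+]$ with $\gamma_\pm=|\zeta|\pm\sqrt{\beta/(2|\zeta|)}$, and on this interval
\begin{equation}\label{super}
\rho_a(x)=\frac{2}{\beta\pi}\,(x-\zeta)\sqrt{(x-\gamma_-)(\gamma_+-x)}\,.
\end{equation}
\item If $a<a^*$, then $\rho_a>0$ on $\R$, and as $x\to\pm\infty$,
\begin{equation*}
\rho_a(x)\sim\frac{C_a}{x^2}\,,\qquad C_a=\frac{\Im J}{\pi}=\frac{(\Im\zeta)^3}{\pi\,|\zeta|^2}>0\,.
\end{equation*}
\end{itemize}
\end{theorem}

{\it Proof.} Two stationary solutions coincide, by letting $t\to\infty$ in \eqref{decay}. We now exhibit one. From $\zeta^2-a=\beta/(4\zeta)$ we get
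\begin{equation*}
P(z)=(z-\zeta)^2\,Q(z)\,,\qquad Q(z):=(z+\zeta)^2+\frac{\beta}{2\zeta}=:(z-\gamma_-)(z-\gamma_+)\,.
\end{equation*}
We check below, in each regime, that $\Im\gamma_\pm\leq0$. Then
\begin{equation*}
S(z):=(z-\zeta)\sqrt{z-\gamma_-}\,\sqrt{z-\gamma_+}\,,
\end{equation*}
with square roots of argument in $[0,\pi/2]$, is holomorphic on $\HH$ and continuous on $\HH\cup\R$, with $S^2=P$ and $S(z)\sim z^2$ at infinity. We also check below that $\Im S\geq0$ on $\R$.

Granting these two facts, put $G_a:=\frac2\beta(S-z^2+a)$. The relation $S^2=P$ reads
\begin{equation*}
G_a\cdot\Big(z^2-a+\frac\beta4G_a\Big)=J-z\,,
\end{equation*}
so $G_a$ is stationary for \eqref{burgers}. The second factor equals $(S+z^2-a)/2\sim z^2$. Hence $G_a=O(1/|z|)$, and substituting this back,
\begin{equation}\label{expansion}
G_a(z)=-\frac1z+\frac{J}{z^2}+O(|z|^{-3})\,,\qquad z\to\infty\text{ in }\HH\cup\R\,.
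\end{equation}
For $z\in\HH$, Cauchy's theorem on large half-discs gives
\begin{equation*}
G_a(z)=\frac1{2\pi\ii}\int_\R\frac{G_a(x)}{x-z}\,dx\,,\qquad \int_\R\frac{G_a(x)}{x-\bar z}\,dx=0\,.
\end{equation*}
Conjugating the second identity and combining it with the first, we see that $G_a$ is the Stieltjes transform of the integrable function $\rho_a:=\frac1\pi\Im G_a=\frac{2}{\beta\pi}\Im S\geq0$. By \eqref{expansion} and \eqref{mass}, its mass is one and $x^2\rho_a(x)\to\Im J/\pi$. It remains to check the two facts.

\subsection{Subcritical regime}
Let $a<a^*$ and write $\zeta=u+\ii v$ with $v>0$. The roots of the cubic are $\zeta$, $\bar\zeta$ and $-2u$, and their product is $\beta/4$. Thus $\beta=-8u|\zeta|^2$ and
\begin{equation*}
\Im J=v+\frac{\beta\,uv}{8|\zeta|^4}=\frac{v^3}{|\zeta|^2}>0\,.
\end{equation*}
On the real line $\Im P=\beta\Im J>0$. The argument of $P$ therefore varies by $o(1)$ along $[-r,r]$ as $r\to\infty$, and by $4\pi+o(1)$ along the half-circle of radius $r$. So $P$ has exactly two zeros in $\HH$. The double zero $\zeta$ accounts for both, whence $\Im\gamma_\pm\leq0$.

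On $\R$ we have $2\Re S\,\Im S=\Im P>0$. So $\Re S$ does not vanish, and it is positive because $S(x)\sim x^2$. Hence $\Im S>0$ on $\R$.

\subsection{Critical and supercritical regimes}
Let $a\geq a^*$. At the point $-\frac12\beta^{1/3}$ the cubic takes the value $2\beta^{1/3}(a-a^*)\geq0$, so $\zeta\leq-\frac12\beta^{1/3}$. The roots $\gamma_\pm$ of $Q$ are then the real numbers in the statement, and $\beta\leq8|\zeta|^3$ gives $\gamma_-\geq\zeta$. The function $S$ is real on $\R\setminus[\gamma_-,\gamma_+]$, and on this interval $\Im S(x)=(x-\zeta)\sqrt{(x-\gamma_-)(\gamma_+-x)}\geq0$. This is \eqref{super}, and the proof is complete. \qed

\medskip

At $a=a^*$ one has $\zeta=\gamma_-=-\frac12\beta^{1/3}$ and $\gamma_+=\frac32\beta^{1/3}$, so that \eqref{super} vanishes with exponent $3/2$ at its lower edge, as found in \cite{ad}.

\section{Conclusion and open questions}\label{conclusion}

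The cubic potential enters the proof through the fact that its drift generates M\"obius transformations of $\HH$. These are hyperbolic isometries, so the drift contributes nothing to the rate \eqref{kappa} below, while the repulsion contributes with a favorable sign. This cancellation is lost for potentials of higher degree, and our argument does not treat the quartic model of \cite[Section 7]{ad}.

We do not claim that the exponent $1/4$ in \eqref{decay} is optimal. It would be interesting to find the true rate of relaxation on each side of $a^*$. Another question is whether the comparison of $\mu^N_t$ with $\mu_t$ can be made uniform in time.

\section{Proofs of Theorems \ref{main} and \ref{long-time}}\label{proofs}

We write $z=x+\ii y$. Let $\cS$ be the set of Stieltjes transforms of measures in $\mathcal M_{\leq1}(\R)$. A \emph{path} is a continuous function $G$ on $\HH\times[0,T]$ with $G(\cdot,t)\in\cS$ for all $t$. By Cauchy's formula, its $z$-derivatives are also jointly continuous. For a path $G$, set
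\begin{equation*}
\cF(G):=\frac\beta4G^2+(z^2-a)G+z\,,\qquad \cR G(z,t):=G(z,t)-\int_0^t\partial_z\cF(G)(z,s)\,ds\,.
\end{equation*}
Equation \eqref{burgers} says that $\cR G(z,t)=G(z,0)$. Every solution is a path, because the integrand in \eqref{burgers} is locally bounded.

Let $h(z):=(1+|z|^2)/y$. The sets $K_L:=\{z\in\HH:h(z)\leq L\}$, $L>2$, are closed discs which exhaust $\HH$. We write $\|\cdot\|_L$ for the supremum norm on $K_L\times[0,T]$, and we put $c:=1+|a|+\beta$.

\subsection{Characteristics of the average}\label{sub-char}
Let $G,\tilde G$ be two paths. Their average $g:=(G+\tilde G)/2$ is the Stieltjes transform of a family $(\nu_t)$ in $\mathcal M_{\leq1}(\R)$, and
\begin{equation}\label{linear}
\cF(G)-\cF(\tilde G)=b\,(G-\tilde G)\,,\qquad b:=z^2-a+\frac\beta2\,g\,.
\end{equation}
Given $z\in\HH$ and $t\leq T$, we define $z_s=x_s+\ii y_s$ by
\begin{equation}\label{ode}
\dot z_s=b(z_s,t-s)\,,\qquad z_0=z\,.
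\end{equation}
Along this curve, functions are always evaluated at $(z_s,t-s)$.

\begin{lemma}\label{key}
The solution of \eqref{ode} exists in $\HH$ for $0\leq s\leq t$, and $h(z_s)\leq e^{cs}h(z)$. Moreover, let $E$ be a $\mathcal C^1$ function, holomorphic in $z$, such that $\partial_tE=\partial_z(bE)+\phi$. Then $u_s:=y_sE(z_s,t-s)$ satisfies $\dot u_s=k_su_s-y_s\phi$, where
\begin{equation}\label{kappa}
\Re k_s=\beta\,y_s^2\int_\R\frac{\nu_{t-s}(d\lambda)}{|\lambda-z_s|^4}\geq0\,.
\end{equation}
\end{lemma}

{\it Proof.} The field $b$ is continuous and locally Lipschitz in $z$. As long as the solution exists, the bound $\Im g/y\geq|g|^2$ of \eqref{bounds} gives
\begin{equation*}
\frac{d}{ds}\log h(z_s)=\frac{2\Re(\bar z_s\,b)}{1+|z_s|^2}-\frac{\Im b}{y_s}\leq-\frac{2(1+a)\,x_s}{1+|z_s|^2}+\frac\beta2\big(|g|-|g|^2\big)\leq c\,.
\end{equation*}
So $z_s$ stays in a compact subset of $\HH$ and exists up to time $t$.

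The chain rule gives the equation for $u$, with $k=\Im b/y-\partial_zb$. The term $z^2-a$ of $b$ contributes $2x-2x=0$ to $\Re k$. For the term $\frac\beta2g$, we integrate against $\nu_{t-s}$ the identity
\begin{equation*}
\frac1y\Im\frac1{\lambda-z}-\Re\frac1{(\lambda-z)^2}=\frac{2y^2}{|\lambda-z|^4}\,. \tag*{\qed}
\end{equation*}

\subsection{Stability of \eqref{burgers}}

\begin{proposition}\label{stability}
Let $L>2$ and $L':=e^{cT}L+1$. There is $C=C(a,\beta,L,T)$ such that any two paths satisfy
\begin{equation*}
\|G-\tilde G\|_L\leq C\,\|\cR G-\cR\tilde G\|_{L'}\,.
\end{equation*}
\end{proposition}

{\it Proof.} Let $D:=G-\tilde G$ and $R:=\cR G-\cR\tilde G$. By \eqref{linear}, the function $E:=D-R$ equals $\int_0^t\partial_z(bD)\,ds$. It vanishes at time $0$ and solves $\partial_tE=\partial_z(bE)+\partial_z(bR)$. In Lemma \ref{key} we thus have $u_t=0$, and since $\Re k\geq0$, variation of constants gives
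\begin{equation*}
y\,|E(z,t)|=|u_0|\leq\int_0^ty_s\,\big|\partial_z(bR)(z_s,t-s)\big|\,ds\,.
\end{equation*}
If $z\in K_L$, then $1/y\leq L$ and the curve stays in $K_{L'-1}$. On this disc $y_s\leq L'$, and Cauchy's estimate bounds $|\partial_z(bR)|$ by $C\|R\|_{L'}$, because $|b|\leq|z|^2+|a|+\beta/(2y)$ is bounded on $K_{L'}$. \qed

\medskip

In particular, \eqref{burgers} has at most one solution with a given initial condition. (The same proof works for measures with any fixed bound on their mass; only the constants change.)

\subsection{Convergence of the empirical Stieltjes transforms}
Let $G_N(\cdot,t)$ be the Stieltjes transform of $\mu_t^N$. Fix $z\in\HH$ and let $f(\lambda):=1/(\lambda-z)$. Since $f$ vanishes at infinity, $G_N$ is continuous at the explosion times, so it is a path. We have
\begin{equation}\label{identities}
\begin{aligned}
(a-\lambda^2)f'(\lambda)&=\partial_z\big[(z^2-a)f(\lambda)\big]+1\,,\\
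\frac{f'(\lambda)-f'(\lambda')}{\lambda-\lambda'}&=\partial_z\big[f(\lambda)f(\lambda')\big]\,.
\end{aligned}
\end{equation}
By It\^o's formula, the drift of $G_N(z,t)$ between explosions is
\begin{align*}
\frac1N\sum_i(a-\lambda_i^2)f'(\lambda_i)&+\frac{\beta}{4N^2}\sum_{i\neq j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}+\frac1{2N^2}\sum_if''(\lambda_i)\\
&=\partial_z\cF(G_N)+\frac{2-\beta}{4N}\,\partial_z^2G_N\,.
\end{align*}
This drift and $f'$ are bounded, so the formulas on the successive intervals $(\tau_k,\tau_{k+1})$ extend to their endpoints and can be added. Hence $\varepsilon_N(z,t):=\cR G_N(z,t)-G_N(z,0)$ is given by
\begin{equation*}
\varepsilon_N(z,t)=\frac{2-\beta}{4N}\int_0^t\partial_z^2G_N(z,s)\,ds+\frac1{N^{3/2}}\sum_i\int_0^tf'(\lambda_i)\,dB_i\,.
\end{equation*}
By \eqref{bounds} and Doob's inequality, $\E\sup_{t\leq T}|\varepsilon_N(z,t)|^2\leq C/N^2$, uniformly for $z$ in a compact set. By its definition, $\varepsilon_N$ is holomorphic in $z$ for every sample point. The mean value inequality therefore gives
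\begin{equation}\label{error}
\E\,\|\varepsilon_N\|_L^2\leq C\int_{K_{L+1}}\E\sup_{t\leq T}|\varepsilon_N(z,t)|^2\,dx\,dy\leq\frac{C'}{N^2}\,.
\end{equation}
This is summable, so almost surely $\|\varepsilon_N\|_L\to0$ for all $L$ and $T$. Also, $G_N(\cdot,0)$ converges locally uniformly to the Stieltjes transform $G_\mu$ of $\mu$. Thus $\|\cR G_N-G_\mu\|_L\to0$ for all $L$ and $T$.

By Proposition \ref{stability}, $(G_N)$ is almost surely a Cauchy sequence for each norm $\|\cdot\|_L$. Its limit $G$ is a path by Appendix \ref{stieltjes}. Locally uniform convergence passes to $z$-derivatives, so $\cR G=G_\mu$. Hence $G$ is the unique solution starting from $G_\mu$. In particular it is deterministic, and it is defined for all $t\geq0$. We call $(\mu_t)$ the corresponding family in $\mathcal M_{\leq1}(\R)$.

\subsection{Conservation of mass and end of the proof of Theorem \ref{main}}\label{sub-mass}

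\begin{lemma}\label{rate}
Let $G,\tilde G$ be two solutions and $t>0$. Set $I(z,t):=\int_0^ty_s^{-2}\,ds$, with $z_s$ as in \eqref{ode}. Then
\begin{equation}\label{dissipation}
\big(y\,|G(z,t)-\tilde G(z,t)|\big)^4\;I(z,t)\leq\frac4\beta\,,
\end{equation}
and $I(z,t)\to\infty$ as $|z|\to\infty$.
\end{lemma}

{\it Proof.} Apply Lemma \ref{key} with $E=G-\tilde G$ and $\phi=0$, and let $q_s:=|u_s|$. We may assume $q_0>0$. Then $\dot q_s=(\Re k_s)\,q_s$, and by H\"older's inequality and \eqref{kappa},
\begin{equation*}
q_s^4\leq\Big(2y_s\int\frac{\nu_{t-s}(d\lambda)}{|\lambda-z_s|}\Big)^4\leq\frac{16}{\beta}\,y_s^2\,\Re k_s\,.
\end{equation*}
Hence $\frac{d}{ds}\,q_s^{-4}\leq-\frac\beta4\,y_s^{-2}$, and integration over $[0,t]$ gives \eqref{dissipation}.

Next let $w_s:=-1/z_s$, so that $\dot w_s=1+w_s^2\,(\frac\beta2g-a)$. Since $|w_s|^2=\Im w_s/y_s\leq|w_s-s|/y_s$ and $|g|\leq1/y_s$,
\begin{equation*}
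\Big|\frac{d}{ds}(w_s-s)\Big|\leq\Big(\frac{|a|}{y_s}+\frac{\beta}{2y_s^2}\Big)|w_s-s|\leq c\,(1+y_s^{-2})\,|w_s-s|\,.
\end{equation*}
Gronwall's lemma gives $|w_s-s|\leq|z|^{-1}e^{c(t+I(z,t))}$. Suppose that $I(z,t)$ stays bounded along a sequence with $|z|\to\infty$. Then for each $s\in(0,t]$ we get $z_s\to-1/s$, so $y_s\to0$. By Fatou's lemma $I(z,t)\to\infty$, a contradiction. \qed

\medskip

Apply the lemma to $G$ and its time shift $\tilde G(z,s):=G(z,s+r)$, $r>0$, at the points $z=\ii n$ with $n\to\infty$. By \eqref{mass},
\begin{equation*}
|\mu_t(\R)-\mu_{t+r}(\R)|=\lim_{n\to\infty}n\,|G(\ii n,t)-\tilde G(\ii n,t)|=0\,.
\end{equation*}
So $\mu_t(\R)$ takes one value $m$ for all $t>0$. By the first identity in \eqref{identities}, equation \eqref{burgers} now reads
\begin{equation*}
G(z,t)-G(z,0)=(1-m)\,t+\int_0^t\Big[\int_\R\frac{\lambda^2-a}{(\lambda-z)^2}\,\mu_s(d\lambda)+\frac\beta2\,G\,\partial_zG\Big]ds\,.
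\end{equation*}
Take $z=\ii n$ again. The fraction is bounded by $1+|a|$ and tends to $0$, and $G$ and $\partial_zG$ tend to $0$ uniformly in $s$. Dominated convergence gives $m=1$.

Finally, let $t_N\to t$ in $[0,T]$. Both $G_N(\cdot,t_N)$ and $G(\cdot,t_N)$ converge to $G(\cdot,t)$. As $\mu_t$ has mass one, both $\mu^N_{t_N}$ and $\mu_{t_N}$ converge weakly to $\mu_t$, by Appendix \ref{stieltjes}. The same holds along any subsequence. This proves the continuity of $t\mapsto\mu_t$ and, by compactness of $[0,T]$, the convergence \eqref{uniform}. \qed

\begin{rem}
Proposition \ref{stability} and \eqref{error} also give a speed of convergence:
\begin{equation*}
\E\,\|G_N-G\|_L^2\leq C\,\Big(\E\sup_{K_{L'}}|G_N(\cdot,0)-G_\mu|^2+\frac1{N^2}\Big)\,.
\end{equation*}
\end{rem}

\subsection{Proof of Theorem \ref{long-time}}\label{sub-long}
Along the curve \eqref{ode},
\begin{equation*}
\frac{d}{ds}\arg z_s=\Im\frac{b}{z_s}\geq y_s-\frac{|a|}{y_s}-\frac{\beta}{2y_s^2}\geq1-\frac{C}{y_s^2}\,,
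\end{equation*}
where $-C$ is a lower bound for $y^3-y^2-|a|y-\beta/2$ on $y\geq0$. Since $\arg z_s$ stays in $(0,\pi)$, we get $C\,I(z,t)\geq t-\pi$ for every $z\in\HH$. Together with \eqref{dissipation}, this proves \eqref{decay} for $t\geq2\pi$. For smaller $t$, the left side of \eqref{decay} is at most $2$ by \eqref{bounds}. \qed

\appendix

\section{Facts on Stieltjes transforms}\label{stieltjes}

Let $G(z)=\int\frac{\nu(d\lambda)}{\lambda-z}$ with $\nu\in\mathcal M_{\leq1}(\R)$. The bound $|\lambda-z|\geq y$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{bounds}
|\partial_z^kG(z)|\leq\frac{k!}{y^{k+1}}\quad(k\geq0)\,,\qquad|G(z)|^2\leq\int\frac{\nu(d\lambda)}{|\lambda-z|^2}=\frac{\Im G(z)}{y}\,.
\end{equation}
For any finite measure $\nu$, dominated convergence gives
\begin{equation}\label{mass}
\nu(\R)=\lim_{n\to\infty}-\ii n\,G(\ii n)\,.
\end{equation}

Weak convergence of measures in $\mathcal M_{\leq1}(\R)$ implies pointwise convergence of their Stieltjes transforms, which is locally uniform by \eqref{bounds}. Conversely, suppose that the transforms of $\nu_n\in\mathcal M_{\leq1}(\R)$ converge pointwise on $\HH$ to a function $G$. By Helly's theorem, every subsequence of $(\nu_n)$ has a vague limit point $\nu\in\mathcal M_{\leq1}(\R)$. Its transform is $G$, because $1/(\lambda-z)$ vanishes at infinity. A measure is determined by its transform, so $G\in\cS$ and $\nu_n\to\nu$ vaguely. If moreover $\nu(\R)=1$, no mass escapes and the convergence is weak.

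\end{document}
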